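\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{nota}[thm]{}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Y}{\mathbb Y}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\un}{\underline}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\newcommand{\JX}{J_X^P(\un q)}
\newcommand{\APL}{A_{\rm PL}}

\begin{document}

\title{The homotopy classification of fine compactified Jacobians}
\author{Claude}
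\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the fine compactified Jacobians of complex nodal curves up to homotopy equivalence. The rational cohomology ring is a complete invariant, and it satisfies a Torelli theorem: it determines the geometric genus of the curve and the cyclic equivalence class of its dual graph. We compute this ring, and the whole rational homotopy type, by an explicit differential graded algebra attached to the dual graph. Finally, we prove that a fine compactified Jacobian is formal if and only if the dual graph is a cactus. In particular, Hitchin fibers over reducible nodal spectral curves are never formal, except in rank two and genus two.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\begin{nota}\emph{Motivation}

Let $X$ be a connected nodal curve over $\C$. To a polarization $\un q$ and a smooth point $P$, Esteves \cite{Est} associates a projective fine compactified Jacobian $\JX$. Melo and Viviani \cite{MV} showed that its smooth locus is the special fiber of a N\'eron model and described its strata. They asked how $\JX$ changes with $\un q$ and $P$, and they proposed these varieties as a tool for studying the Hitchin fibers of reducible spectral curves.

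The topology of $\JX$ has been studied a great deal since then. Its homeomorphism type can depend on $\un q$ \cite{MRV1}. Its rational cohomology groups do not: Migliorini, Shende and Viviani \cite{MSV} computed them by a Cattani--Kaplan--Schmid complex. Dancso, McBreen and Shende \cite{DMS} found a deletion--contraction sequence for these groups, working with spaces introduced by Hausel and Proudfoot. Explicit Betti numbers are known for irreducible curves (see \cite{DPS}) and for dual graphs with first Betti number two \cite{Sun}.

Much less is known about multiplicative structures. The cohomology ring has been determined for some unibranch singularities \cite{OY}. For the universal compactified Jacobian it is known to depend on the polarization \cite{BMSY}. This leaves three basic questions for a nodal curve. What is the cohomology ring of $\JX$? How much of $X$ does it remember? Does it determine the homotopy type?
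\end{nota}

\begin{nota}\emph{Results}

We answer these questions for every nodal curve and every polarization. Let $\Gamma$ be the dual graph of $X$, with edge set $E$, and let $p$ be the sum of the geometric genera of the components of $X$. An oriented edge $e$ defines a class $\xi_e\in H^1(\Gamma,\Q)$. Take variables $u_e$ of degree $2$ and set
\begin{equation}\label{defR}
R(\Gamma):=\frac{\Ext H^1(\Gamma,\Q)\otimes \Q[u_e : e\in E]}
{\bigl(\xi_eu_e \text{ for } e\in E;\ \ \prod_{e\in S}u_e \text{ for } \Gamma\setminus S \text{ disconnected}\bigr)}.
\end{equation}
Adjoin exterior variables $\eta_\gamma$ of degree $1$, depending linearly on $\gamma\in H_1(\Gamma,\Q)$:
\begin{equation}\label{defB}
B(\Gamma):=R(\Gamma)\otimes \Ext H_1(\Gamma,\Q),\qquad d|_{R(\Gamma)}=0,\qquad d\eta_\gamma=\sum_{e}\xi_e(\gamma)\,u_e .
\end{equation}
In Theorem \ref{model} we prove that $B(\Gamma)\otimes\Ext\Q^{2p}$ is a model of $\JX$ in the sense of Sullivan. In particular, it computes the cohomology ring.

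Our main result is Theorem \ref{main}. For two curves $X$ and $X'$, with arbitrary polarizations and base points, it says that the following are equivalent:
\begin{enumerate}[(i)]
\item their fine compactified Jacobians are homotopy equivalent;
\item their fine compactified Jacobians have isomorphic rational cohomology rings;
\item $p=p'$ and the dual graphs are cyclically equivalent (see \ref{graphs}).
\end{enumerate}
The isomorphism in (ii) is not assumed to respect a lattice, a theta class, a Hodge structure or a perverse filtration. For example, a stable curve with rational components and $3$-connected trivalent dual graph is determined by this graded $\Q$-algebra, among stable curves without separating nodes.

For the Jacobian of a smooth curve, the ring determines the rational homotopy type because the Jacobian is formal. That is not the explanation here. In Theorem \ref{formal} we show that $\JX$ is formal if and only if no edge of $\Gamma$ lies on two different cycles. Corollary \ref{hitchin} applies this to Hitchin fibers.

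The closest earlier Torelli theorems start from finer objects: the tropical Jacobian with its quadratic form \cite{CV1}, the compactified Jacobian with its theta divisor \cite{CV2}, or the poset of strata \cite{AP}. One part of the implication (iii) $\Rightarrow$ (i), namely independence of the polarization, is essentially known: it can be extracted from the comparison with multiplicative hypertoric varieties in \cite{DMS}. We include a short direct proof. Theorem \ref{homeo} is a topological form of the toric description of Oda and Seshadri \cite{OS}, and we prove it in the form that we need.

Three of the methods are adapted from other settings. The construction of the model follows the use of face rings in toric topology \cite{DJ,BP}. The recovery of $\Gamma$ from tensors of rank one is in the spirit of the Torelli theorem of Dolgachev and Kapranov for arrangements \cite{DK}. The obstruction to formality is the one behind the tangent cone theorem of \cite{DPSu}.
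\end{nota}

\begin{nota}\emph{Outline of the paper}

Section \ref{s1} fixes notation and states the results that we quote. Section \ref{s2} contains the combinatorial core, in which a graph is reconstructed from a linear space of tensors. In Section \ref{s3} we describe $\JX$ as a topological space, and in Section \ref{s4} we construct its model. The classification is proved in Section \ref{s5} and the criterion for formality in Section \ref{s6}.
\end{nota}

\begin{nota}\emph{Further questions}

We do not obtain a closed formula for the Betti numbers: the model reduces each of them to linear algebra, but no further. Our proofs also use nodality in an essential way.

\begin{question}
For a reduced curve with planar singularities, which part of its equisingularity type is determined by the cohomology ring of a fine compactified Jacobian? When is that space formal?
\end{question}
\end{nota}

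\section{Preliminaries and notations}\label{s1}

Varieties are defined over $\C$ and carry the analytic topology. Cohomology has rational coefficients.

\begin{nota}\emph{Graphs}\label{graphs}

Let $\Gamma$ be a finite connected graph, possibly with loops and multiple edges. Orient its edges, and let $\partial e$ be the target of $e$ minus its source. We put
\[
\Lambda:=H_1(\Gamma,\Z)=\ker\partial\subseteq\Z^E,\qquad h:=\operatorname{rk}\Lambda,\qquad W:=\Lambda\otimes\Q,\qquad M:=W^*.
\]
Thus $\xi_e\in M$ is the coordinate function $\gamma\mapsto\gamma_e$.

A set $S\subseteq E$ is \emph{admissible} if $\Gamma\setminus S$ is connected, or equivalently if the $\xi_e$ with $e\in S$ are linearly independent. In that case the projection $\Lambda\to\Z^S$ is surjective, as one sees from the fundamental cycles of a spanning tree of $\Gamma\setminus S$. We write $\Lambda_S$ for its kernel. Dually, the natural map from $(S^1)^E$ to the torus $T:=\operatorname{Hom}(\Lambda,S^1)$ is injective on $(S^1)^S$. We write $T_S$ for the image of $(S^1)^S$.

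A \emph{block} of $\Gamma$ is a loop, or a maximal $2$-connected loopless subgraph with at least two edges. The blocks partition the non-separating edges, and $\Lambda$ is the direct sum of their homology groups. Any two edges of a block lie on a common cycle. We call $\Gamma$ a \emph{cactus} if every block is a cycle, that is, has first Betti number one.

Two graphs are \emph{cyclically equivalent} if some bijection between their sets of non-separating edges induces a bijection between their cycles. By matroid duality, this means that the two families of nonzero vectors $\xi_e$ define isomorphic matroids. By Whitney's theorem, such a bijection identifies the two lattices $\Lambda$ once suitable edges are reversed (see \cite[\S 2.2]{CV1}).

The $2$-sum of two graphs is obtained by identifying an edge of each and deleting it. A \emph{bond} is a loopless graph with two vertices.

\begin{fact}[Tutte; see \cite{CE}]\label{tutte}
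A $2$-connected loopless graph with at least three edges is an iterated $2$-sum, along a tree, of graphs with at least three edges, each of which is a cycle, a bond or a simple $3$-connected graph. After merging adjacent cycles and merging adjacent bonds, this decomposition is unique.
\end{fact}
\end{nota}

\begin{nota}\emph{Fine compactified Jacobians}\label{fine}

We follow \cite[\S 1]{MV}. A polarization $\un q$ assigns a rational number to each component of $X$, with integral sum $|\un q|$. For a subcurve $Y$, let $\delta_Y$ be the number of nodes joining $Y$ to its complement. A torsion-free sheaf $\I$ of rank one and degree $|\un q|$ is semistable if
\begin{equation}\label{ss}
\deg_Y\I\ \geq\ \un q_Y-\delta_Y/2
\end{equation}
for every proper subcurve $Y$. The variety $\JX$ is the fine moduli space of the semistable sheaves for which \eqref{ss} is strict whenever $P\in Y$.

Decrease $\un q$ by a small rational $\epsilon>0$ on each component not containing $P$, and compensate on the component containing $P$. Then $\JX$ becomes the moduli space of all semistable sheaves, and equality never occurs in \eqref{ss}. We always assume that this has been done.

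The generalized Jacobian $J(X)$ is an extension of an abelian variety of dimension $p$ by the torus $H^1(\Gamma,\C^*)$, which is a quotient of $(\C^*)^E$.

\begin{fact}[{see \cite[\S 1 and \S 4]{MV}}]\label{orbits}
The torsion-free sheaves of rank one that have a given multidegree and fail to be free exactly at $S\subseteq E$ form one orbit of $J(X)$. The stabilizer is the image of $(\C^*)^S$.
\end{fact}
\end{nota}

\begin{nota}\emph{Models}

A \emph{model} of a space $D$ is a commutative differential graded algebra connected by quasi-isomorphisms to Sullivan's algebra $\APL(D)$ of rational polynomial forms. The space is \emph{formal} if $H^*(D)$, with zero differential, is a model. See \cite{FOT} for these notions and for the next statement.

\begin{fact}[Hirsch lemma]\label{hirsch}
Let $D'\to D$ be a principal bundle under a compact torus $T$, and let $R\to\APL(D)$ be a quasi-isomorphism. Then $R\otimes\Ext H^1(T)$ is a model of $D'$, where the differential maps $H^1(T)$ linearly to cocycles representing the corresponding Chern classes.
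\end{fact}

\begin{fact}[{\cite[\S 3]{AAH}}]\label{aah}
Let $V$ be a finite-dimensional complex vector space and $Q$ a finitely generated graded $\Ext V$-module. If multiplication by every nonzero $\xi\in V$ makes $Q$ an exact complex, then $Q$ is free.
\end{fact}
\end{nota}

\section{Graph-theoretic results}\label{s2}

In this section $\Gamma$ is a block with $h\geq2$. Let $U:=\Q^E/W$, which we identify with the image of $\partial$, and let $\bar u_e\in U$ be the class of $e$. For $f\in\Q^E$ put
\[
z(f):=\sum_e f_e\,\xi_e\otimes\bar u_e\in M\otimes U,\qquad Z:=z(\Q^E).
\]
As a linear map $W\to U$, the tensor $z(f)$ sends $\gamma$ to $\partial(f\gamma)$, where $f\gamma$ is the coordinatewise product. If $\gamma$ is a simple cycle, the support of $\partial(f\gamma)$ is the set of vertices at which $f$ changes value along $\gamma$. Since any two edges lie on a common cycle,
\begin{equation}\label{kerz}
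z(f)=0\iff f\text{ is constant}.
\end{equation}
We therefore identify $Z$ with the space of functions on $E$ modulo constants.

Suppose that a vector space is spanned by a finite family of subspaces. Then it has a unique finest direct sum decomposition in which each member of the family lies in one summand. We call the nonzero summands its \emph{components}.

\begin{prop}\label{key}
\noindent
\begin{enumerate}[(i)]
\item The tensors of rank at most one in $Z$ form a finite union of linear subspaces. The maximal such subspaces span $Z$, and with respect to them $Z$ has one component.
\item The triple $(M,U,Z\subseteq M\otimes U)$, up to linear isomorphisms of $M$ and of $U$, determines $\Gamma$ up to cyclic equivalence.
\end{enumerate}
\end{prop}

The lines $\Q\xi_e$ themselves cannot always be recovered: for a bond, $Z$ is all of $M\otimes U$. This is why general vectors appear in the proof.

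\begin{nota}\emph{Tensors of rank one}

Take the tree of Fact \ref{tutte}. For each $e\in E$, attach a leaf $e$ to the node whose graph contains $e$. The result is a tree $\TT$ with leaf set $E$, whose other nodes have valence at least three.

A \emph{place} of $\TT$ is a cycle node, a bond node, or the midpoint of an edge of $\TT$ that meets no such node. Removing a place $\pi$ from $\TT$ partitions $E$ into subsets, which we call the \emph{parts} of $\pi$. Let $L_\pi\subseteq Z$ be the space of functions constant on each part. Its dimension is the number of parts minus one.

\begin{lemma}\label{rankone}
The tensors of rank at most one in $Z$ form the union of the $L_\pi$, and no $L_\pi$ contains another.
\end{lemma}

\begin{proof}
If $\pi$ is a bond node or a midpoint, its parts are subgraphs glued along two vertices $a,b$. Every map in $L_\pi$ then has image in $\Q(b-a)$. If $\pi$ is a cycle node, its parts are glued in a ring, and $\partial(f\gamma)$ depends only on the flux of $\gamma$ around the ring. In both cases the rank is at most one.

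Conversely, let $z(f)$ have rank one, and let $\Sigma$ be the support of a generator of its image. Then $|\Sigma|\geq2$, and
\begin{equation}\label{change}
\text{along any cycle, $f$ is constant or changes value exactly at the vertices of $\Sigma$.}
\end{equation}
In particular, $f$ takes a single value on the edges at any vertex outside $\Sigma$.

If $\Sigma=\{a,b\}$, then $f$ is constant on each of the pieces obtained by cutting $\Gamma$ at $a$ and $b$.

Suppose that $m:=|\Sigma|\geq3$. Choose a cycle $C$ on which $f$ is not constant. The set $\Sigma$ divides $C$ into closed arcs $C_1,\dots,C_m$. The function $f$ is constant on each arc and takes different values on consecutive arcs. Let $F$ be a chord of $C$, or a connected component of $\Gamma- V(C)$ together with its edges to $C$. Then $f$ is constant on $F$, and $F$ meets $C$ in at least two vertices.

Let $x,y$ be two of these vertices, joined by a path through $F$. Suppose that both arcs of $C$ from $x$ to $y$ have a vertex of $\Sigma$ in their interior. Then the path and one of the arcs form a cycle on which $f$ is not constant and which misses a vertex of $\Sigma$. This contradicts \eqref{change}. So $x$ and $y$ lie on one arc $C_i$. The cycle formed by the path and the portion of $C_i$ between $x$ and $y$ contains at most two vertices of $\Sigma$. Hence $f$ has the same value on $F$ and on $C_i$.

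At most one arc through $x$ carries that value, so $i$ does not depend on $y$. Thus $F$ is attached to $C_i$ alone. It follows that $\Gamma$ is a ring of $m$ subgraphs, on each of which $f$ is constant.

If there are at least three pieces, we have written $\Gamma$ as a $2$-sum of a bond or a cycle with other graphs. Decompose those graphs and merge adjacent cycles and adjacent bonds. By the uniqueness in Fact \ref{tutte}, $f$ lies in $L_\pi$ for a bond or cycle node $\pi$. If there are two pieces, the same argument shows that they are separated by an edge of $\TT$, or are unions of parts of a bond or cycle node. Again $f$ lies in some $L_\pi$.

Finally, let $\pi\neq\pi'$. The path from $\pi$ to $\pi'$ contains a node of valence at least three other than $\pi'$. So a part of $\pi$ facing away from $\pi'$ is a nonempty proper subset of a part of $\pi'$. Hence $L_\pi\not\subseteq L_{\pi'}$.
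\end{proof}
\end{nota}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{rankone}, the family $\LL=\{L_\pi\}$ is determined by the triple. Let $n(L_\pi)$ be the number of parts of $\pi$ that consist of one edge. Each edge of $\Gamma$ is such a part for exactly one place. The proof has three steps.

\smallskip
\noindent\un{STEP I: $Z$ has one component.}

Each edge of $\TT$ defines a line in $Z$, spanned by the characteristic function of the leaves on either side. These lines span $Z$, and each lies in a member of $\LL$, hence in one component. The lines around a node form a minimal dependent family, so they lie in the same component. As $\TT$ is connected, there is only one component. This proves (i).

\smallskip
\noindent\un{STEP II: the numbers $n(L)$ are determined by the triple.}

We have
\[
Z/L_\pi=\bigoplus_{F\text{ a part of }\pi}\Q^F/\text{constants}.
\]
The image of any other member of $\LL$ lies in one summand, and the summand of $F$ is zero exactly when $|F|=1$.

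Let $|F|>1$, and consider the branch of $\TT\setminus\pi$ with leaves $F$. Every edge of the branch, except the one leading to $\pi$, defines a nonzero line in the summand of $F$. These lines span the summand. At each node of the branch they again form a minimal dependent family. As in Step I, the summand is a single component with respect to the images of the members of $\LL$. Therefore
\[
n(L)=\dim L+1-(\text{number of components of }Z/L).
\]

\smallskip
\noindent\un{STEP III: reconstruction of the matroid.}

Let $M_L\subseteq M$ be the smallest subspace with $L\subseteq M_L\otimes U$. If $\{e\}$ is a part of $\pi$, then $\xi_e\in M_{L_\pi}$. So the family $(\xi_e)_{e\in E}$ consists of $n(L)$ vectors of $M_L$ for each $L\in\LL$. We claim that replacing them by $n(L)$ \emph{general} vectors of $M_L$ does not change the matroid. By Step II this proves (ii).

We make the replacement one place at a time. For a midpoint or a cycle node, $M_L$ is a line and there is nothing to prove.

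Let $\pi$ be a bond node with vertices $a,b$ and parts $F_1,\dots,F_k$. Number them so that the one-edge parts are $F_{j+1},\dots,F_k$. We may assume $j<k$. Let $\zeta_i\in M$ be the flux from $a$ to $b$ through $F_i$. The $\zeta_i$ span $M_{L_\pi}$, their only relation is $\sum\zeta_i=0$, and $\zeta_i=\pm\xi_e$ when $F_i=\{e\}$.

An element of $W$ amounts to an arbitrary flow from $a$ to $b$ in each $F_i$ with $i<k$, closed up through the edge $F_k$. Therefore
\[
M=\bigoplus_{i<k}M_i,\qquad M_i:=\langle\xi_e : e\in F_i\rangle\ni\zeta_i .
\]
For every other place $\pi'$, the space $M_{L_{\pi'}}$ lies in one $M_i$ with $i\leq j$.

Let $m_{j+1},\dots,m_k\in M_{L_\pi}$ be general. The vectors $\zeta_1,\dots,\zeta_j,m_{j+1},\dots,m_k$ satisfy a unique linear relation up to scale, and all its coefficients $c_1,\dots,c_k$ are nonzero. Define an automorphism of $M$ as multiplication by $c_i$ on $M_i$ for $i\leq j$, and by $\zeta_i\mapsto c_im_i$ for $j<i<k$. It sends $\zeta_k$ to $c_km_k$, and it only rescales the vectors belonging to other places. This proves the claim.
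\end{proof}

\section{Fine compactified Jacobians and real tori}\label{s3}

\begin{nota}\emph{The spaces $\Y(A)$}

Let $\Gamma$ be any connected graph. For $x\in\R^E$ set $S(x):=\{e : x_e\in\Z\}$. A rational translate $A\subseteq\R^E$ of $\Lambda_\R$ is \emph{general} if $S(x)$ is admissible for every $x\in A$. For such an $A$, put
\[
K:=A/\Lambda,\qquad K_S:=\{x\in K : S\subseteq S(x)\}.
\]
If $S$ is not admissible, $K_S$ is empty. Otherwise the surjectivity of $\Lambda\to\Z^S$ shows that $K_S$ is a single torus:
\begin{equation}\label{KS}
K_S=A_S/\Lambda_S,\qquad A_S:=\{x\in A : x_e=0\text{ for }e\in S\}.
\end{equation}
Let $\Y(A)$ be the quotient of $K\times T$ by the relations $(x,t)\sim(x,tt')$ for $t'\in T_{S(x)}$. It is the product of the analogous spaces for the blocks of $\Gamma$. For a cycle with $n$ edges, $\Y(A)$ is a necklace of $n$ two-spheres. It is then homotopy equivalent to a wedge of a circle and $n$ two-spheres.
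\end{nota}

\begin{thm}\label{homeo}
The variety $\JX$ is homeomorphic to $\Y(A)\times(S^1)^{2p}$ for some general $A$.
\end{thm}

\begin{proof}
\un{STEP I: a family of sheaves.}

At the node $e$, choose local coordinates $z$ and $w$ on the branches corresponding to the source and the target of $e$. For $n\in\Z$ and $[a:b]\in\PP^1$, consider the following module over the completed local ring:
\[
\C\cdot(az^n,bw^{-n})+\bigl(z^{n+1}\C[[z]]\oplus w^{1-n}\C[[w]]\bigr)\ \subseteq\ \C((z))\oplus\C((w)).
\]
It is free exactly when $ab\neq0$. The data $(n,[0:1])$ and $(n+1,[1:0])$ give the same module. So a real number $n+s$ with $0\leq s\leq1$ determines a module, given by $(n,[1-s:s])$.

For $x\in\R^E$, let $\I(x)$ be the sheaf of rational functions that equals $\OO_X$ away from the nodes and has the module of $x_e$ at the node $e$. It has degree zero and fails to be free exactly at $S(x)$. On each closed unit cube, these sheaves are members of a flat family over $(\PP^1)^E$. For a subcurve $Y$,
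\begin{equation}\label{degree}
\deg_Y\I(x)=\sum_{e\text{ entering }Y}(\lceil x_e\rceil-1)-\sum_{e\text{ leaving }Y}\lfloor x_e\rfloor .
\end{equation}
For $\lambda\in\Z^E$ we have $\I(x+\lambda)=N_\lambda\otimes\I(x)$. Here $N_\lambda$ is the line bundle generated at each node $e$ by $(z^{\lambda_e},w^{-\lambda_e})$, and it has multidegree $\partial\lambda$.

\smallskip
\noindent\un{STEP II: the orbits.}

Fix a line bundle $N$ of degree $|\un q|$ and multidegree $\un d$. Put
\[
\varphi:=\un q-\un d+\partial(\tfrac12,\dots,\tfrac12),\qquad A:=\{x\in\R^E:\partial x=\varphi\}.
\]
Let $\square(x):=\prod_e[\lfloor x_e\rfloor,\lceil x_e\rceil]$. By \eqref{degree}, the inequality \eqref{ss} for $N\otimes\I(x)$ reads
\[
\varphi_Y\leq\max_{y\in\square(x)}(\partial y)_Y .
\]
By Hoffman's circulation theorem, these inequalities hold for all $Y$ if and only if $\square(x)$ meets $A$. When they hold, they are strict by \ref{fine}. Then $\varphi$ is an interior point of $\partial(\square(x))$ in the space of $0$-chains of degree zero. Hence $S(x)$ is admissible and $A$ meets the relative interior of $\square(x)$.

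Thus $A$ is general. Call the nonempty intersections of $A$ with relative interiors of cubes the \emph{cells} of $A$. The image of $\partial$ on $\Z^E$ consists of all multidegrees of total degree zero, and its kernel is $\Lambda$. So, by Fact \ref{orbits}, the $J(X)$-orbits in $\JX$ correspond bijectively to the cells of $A$ modulo $\Lambda$.

\smallskip
\noindent\un{STEP III: the homeomorphism.}

The maximal compact subgroup $G$ of $J(X)$ is isomorphic to $T\times(S^1)^{2p}$. Let $c\in(\C^*)^E$ correspond to the line bundle with local generators $(1,c_e)$. Then $c\mapsto\sum\log|c_e|\,\xi_e$ identifies $J(X)/G$ with $\Lambda_\R^*$.

Extend the homomorphism $\lambda\mapsto N_\lambda$ from $\Lambda$ to a continuous homomorphism $\Lambda_\R\to J(X)$. Let $b:\Lambda_\R\to\Lambda_\R^*$ be its reduction modulo $G$. Multiplying all the coordinates $z$ by $\kappa>0$ subtracts $\log\kappa$ times the standard scalar product from $b$. We may therefore assume that $\langle b(v),v\rangle\leq0$ for all $v$.

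Fix $x_0\in A$ and define
\[
\Psi:A\times G\longrightarrow\JX,\qquad \Psi(x,g):=g\otimes N_{x-x_0}^{-1}\otimes N\otimes\I(x).
\]
This map is continuous and $\Lambda$-periodic. The stabilizer of $\Psi(x,g)$ in $G$ is $T_{S(x)}$. So $\Psi$ descends to $\Y(A)\times(S^1)^{2p}$. That space is compact, so it suffices to prove that the induced map is bijective.

Let $\sigma$ be a cell, with $S(x)=S$ on $\sigma$. It is a bounded open convex subset of a translate of $\Lambda_{S,\R}$. The quotient of the corresponding orbit by $G$ is an affine space over $\Lambda_{S,\R}^*$. Up to a constant, the map from $\sigma$ to this affine space is
\[
\psi(x)=\sum_{e\notin S}\log\frac{s_e}{1-s_e}\,\xi_e-b(x-x_0),\qquad s_e:=x_e-\lfloor x_e\rfloor .
\]
For $x\neq y$ in $\sigma$ we have $\langle\psi(x)-\psi(y),x-y\rangle>0$, so $\psi$ is injective. For fixed $y$, the number $\langle\psi(x),x-y\rangle$ tends to $+\infty$ as $x$ approaches the boundary of $\sigma$, so $\psi$ is proper. By invariance of domain, $\psi$ is bijective. Together with Step II, this completes the proof.
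\end{proof}

\begin{prop}\label{invariance}
The homotopy type of $\Y(A)$ depends only on the cyclic equivalence class of $\Gamma$.
\end{prop}

\begin{proof}
The construction of $\Y$ makes sense for any simplicial complex $K$ with subcomplexes $K_e$ and any torus $T$ with subtori $T_e$. Write $\Y(K,T)$ for the result, and $K_S=\bigcap_{e\in S}K_e$.

Suppose that a map $\widehat K\to K$ restricts to a homotopy equivalence $\widehat K_S\to K_S$ for every $S$, including $S=\emptyset$. We claim that $\Y(\widehat K,T)\to\Y(K,T)$ is a homotopy equivalence. Let $\Y'$ denote the construction with one index $e$ omitted. Then $\Y(K,T)$ is the pushout of
\[
\Y'(K,T)\hookleftarrow\Y'(K_e,T)\longrightarrow\Y'(K_e,T/T_e).
\]
The left arrow is a cofibration, since it is obtained by attaching products of simplices and tori. The claim follows from the gluing lemma by induction on $|E|$.

On a general translate, the coordinate of a separating edge is a non-integral constant, so we may forget it. By \ref{graphs}, it remains to compare two general translates $A$ and $A'$ of the same space $\Lambda_\R$. Let $\widehat K:=(A\times A')/\Lambda$, for the diagonal action, and let $\widehat K_e$ be defined by $x_e=x'_e\in\Z$. If $S$ is not admissible, $\widehat K_S$ is empty. Otherwise it equals $(A_S\times A'_S)/\Lambda_S$. By \eqref{KS}, this is an affine bundle over both $K_S$ and $K'_S$. Hence $\Y(A)\simeq\Y(\widehat K,T)\simeq\Y(A')$.
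\end{proof}

\section{A model for the fine compactified Jacobians}\label{s4}

\begin{thm}\label{model}
The algebra $B(\Gamma)$ of \eqref{defB} is a model of $\Y(A)$. Consequently $B(\Gamma)\otimes\Ext\Q^{2p}$ is a model of $\JX$, and there is an isomorphism of graded algebras
\[
H^*(\JX)\cong H^*(B(\Gamma))\otimes\Ext\Q^{2p}.
\]
\end{thm}

\begin{proof}
Let $*$ be the base point of $\PP^\infty=S^\infty/S^1$, and regard $(\PP^\infty)^S$ as the subspace of $(\PP^\infty)^E$ where the other coordinates equal $*$. Define
\[
D:=\bigcup_S K_S\times(\PP^\infty)^S\ \subseteq\ K\times(\PP^\infty)^E .
\]
The universal $(S^1)^E$-bundle and the homomorphism $(S^1)^E\to T$ give a principal $T$-bundle $D'\to D$.

\smallskip
\noindent\un{Claim 1:} $D'$ is homotopy equivalent to $\Y(A)$.

The part of $D'$ over $K_S\times(\PP^\infty)^S$ is $K_S\times F_S$, where $F_S:=(S^\infty)^S\times_{(S^1)^S}T$. The projections $F_S\to T/T_S$ are compatible with inclusions of admissible sets, so they glue to a map $D'\to\Y(A)$. Each projection is a homotopy equivalence, because $(S^1)^S$ acts freely on $T$.

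Triangulate $K$ by rational affine simplices so that every $K_S$ is a subcomplex. For a simplex $\tau$, let $S$ be the value of $S(x)$ on its interior. The two spaces are built by attaching, for each $\tau$, the pieces $\tau\times F_S$ and $\tau\times T/T_S$ respectively. The claim follows from the gluing lemma.

\smallskip
\noindent\un{Claim 2:} there is a quasi-isomorphism $R(\Gamma)\to\APL(D)$.

We regard $D$ as a simplicial set, using the above triangulation of $K$ and the singular complex of $\PP^\infty$. Send $M$ to the constant $1$-forms on $K$, so that $\xi_e\mapsto dx_e$. Send $u_e$ to the pullback, from the $e$-th factor, of a closed $2$-form representing the universal Chern class.

Every simplex of $D$ lies in some $K_S\times(\PP^\infty)^S$ with $S$ admissible. On such a simplex, $dx_e=0$ for $e\in S$ and $u_e=0$ for $e\notin S$. Hence the relations in \eqref{defR} hold as identities of forms, and we obtain a morphism $R(\Gamma)\to\APL(D)$.

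As a vector space,
\[
R(\Gamma)=\bigoplus_{S\text{ admissible}}\Ext\bigl(M/\langle\xi_e:e\in S\rangle\bigr)\otimes\bigotimes_{e\in S}u_e\Q[u_e].
\]
By \eqref{KS}, the first factor of each summand is $H^*(K_S)$.

Let $D_k\subseteq D$ be the union of the pieces with $|S|\leq k$. The summands with $|S|\geq k$ map to forms vanishing on $D_{k-1}$. The quotient $D_k/D_{k-1}$ is the wedge of the spaces $(K_S)_+\wedge(\PP^\infty)^{\wedge S}$ with $|S|=k$. By the K\"unneth formula, the summands with $|S|=k$ map isomorphically onto $H^*(D_k,D_{k-1})$. Our morphism is thus a quasi-isomorphism on the graded pieces of a finite filtration. This proves the claim.

\smallskip
Finally, $H^1(T)=W$, and the Chern class of $D'$ associated with $\gamma\in W$ is $\sum_e\gamma_eu_e$. We conclude by Fact \ref{hirsch} and Theorem \ref{homeo}.
\end{proof}

\begin{nota}\emph{The part of weight one}\label{weight}

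Give weight $0$ to $M$, and weight $1$ to every $u_e$ and every $\eta_\gamma$. The differential preserves the weight. The part of weight $0$ is $\Ext M$, with zero differential. If $\Gamma$ has no separating edges, the part of weight $1$ is the two-term complex of $\Ext M$-modules
\begin{equation}\label{wt1}
\Ext M\otimes W\longrightarrow\bigoplus_{e\in E}\Ext(M/\xi_e)\,u_e,\qquad
\alpha\otimes\gamma\longmapsto(-1)^{\deg\alpha}\sum_e\gamma_e\,\alpha\,u_e .
\end{equation}
The next two sections both rest on this complex.
\end{nota}

\section{Comparing the fine compactified Jacobians of two curves}\label{s5}

To a connected graded commutative algebra $H$ we attach the triple
\[
\mathbf M:=H^1,\qquad \mathbf U:=H^2/(H^1)^2,\qquad
\mathbf Z:=\ker\bigl(\mathbf M\otimes\mathbf U\to H^3/(H^1)^3\bigr).
\]
The triple of a tensor product is the direct sum of the triples of the factors. Indeed, the two mixed summands of $\mathbf M\otimes\mathbf U$ map isomorphically onto their own K\"unneth summands of $H^3/(H^1)^3$.

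\begin{lemma}\label{triple}
Let $\Gamma$ be a block, and let $H=H^*(\Y(A))$.
\begin{enumerate}[(i)]
\item If $\Gamma$ is a cycle with $n$ edges, then $\dim\mathbf M=1$, $\dim\mathbf U=n$ and $\mathbf Z=\mathbf M\otimes\mathbf U$.
\item If $h\geq2$, then $(\mathbf M,\mathbf U,\mathbf Z)=(M,\,U\oplus\Q,\,Z)$, with $U$ and $Z$ as in Section \ref{s2}.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $\Y(A)$ is a necklace of $n$ spheres.

For (ii) we compute in $B(\Gamma)$. Since $W\to\Q^E$ is injective, so is the differential $\Ext^2W\to\Q^E\otimes W$. Hence $H^1=M$, and $H^2$ has no part of weight two. By \eqref{wt1},
\[
H^2=\Ext^2M\oplus U\oplus\Theta,\qquad
\Theta:=\ker\Bigl(M\otimes W\to\bigoplus_eM/\xi_e\Bigr).
\]
An element of $\Theta$ is an endomorphism of $W$ of the form $\gamma\mapsto f\gamma$ with $f\in\Q^E$. Such an $f$ satisfies $z(f)=0$. By \eqref{kerz}, $\Theta$ is spanned by the identity $\theta\in M\otimes W$.

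The product maps $M\otimes U$ onto the cokernel of $M\otimes W\to\bigoplus_e(M/\xi_e)u_e$. This cokernel is $(M\otimes U)/Z$. The product maps $M\otimes\theta$ into a different summand of $H^3$, which is a subspace of $\Ext^2M\otimes W$. That map is injective, since $\xi\wedge\theta\neq0$ when $\xi\neq0$ and $h\geq2$. Both summands have weight one, whereas $(H^1)^3$ has weight zero. Hence $\mathbf Z=Z$.
\end{proof}

\begin{thm}\label{main}
Let $X$ and $X'$ be connected nodal curves, and let $J=\JX$ and $J'=J_{X'}^{P'}(\un q')$ be any of their fine compactified Jacobians. The following conditions are equivalent:
\begin{enumerate}[(i)]
\item $J$ and $J'$ are homotopy equivalent;
\item $H^*(J,\Q)$ and $H^*(J',\Q)$ are isomorphic as graded algebras;
\item $p=p'$, and the dual graphs of $X$ and $X'$ are cyclically equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (iii) $\Rightarrow$ (i) follows from Theorem \ref{homeo} and Proposition \ref{invariance}, and (i) $\Rightarrow$ (ii) is clear.

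For (ii) $\Rightarrow$ (iii), we recover $p$ and the blocks of $\Gamma$ from the triple of $H^*(J)$. By Theorem \ref{homeo}, this triple is the direct sum of the triples $(\mathbf M_\beta,\mathbf U_\beta,\mathbf Z_\beta)$ of the blocks $\beta$ and of $(\Q^{2p},0,0)$.

The rank of an element of $\mathbf Z=\bigoplus\mathbf Z_\beta$ is the sum of the ranks of its entries. So a tensor of rank one lies in a single $\mathbf Z_\beta$. By Lemma \ref{triple} and Proposition \ref{key}(i), the $\mathbf Z_\beta$ are exactly the components of $\mathbf Z$ with respect to its maximal subspaces of tensors of rank at most one. They are therefore determined by the algebra.

Given $\mathbf Z_\beta$, take the smallest subspaces $M_\beta\subseteq\mathbf M$ and $U_\beta\subseteq\mathbf U$ with $\mathbf Z_\beta\subseteq M_\beta\otimes U_\beta$. If $\dim M_\beta=1$, the block is a cycle with $\dim\mathbf Z_\beta$ edges. Otherwise $(M_\beta,U_\beta,\mathbf Z_\beta)$ is the triple of Section \ref{s2}, and it determines the block up to cyclic equivalence by Proposition \ref{key}(ii).

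Every cycle of $\Gamma$ lies in one block, so the cyclic equivalence class of $\Gamma$ is determined. Finally, $2p=\dim\mathbf M-\sum_\beta\dim M_\beta$.
\end{proof}

\begin{cor}
Let $X$ be a stable curve with rational components whose dual graph is simple, trivalent and $3$-connected. Let $X'$ be a stable curve without separating nodes. If fine compactified Jacobians of $X$ and $X'$ have isomorphic rational cohomology rings, then $X\cong X'$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, the components of $X'$ are rational and the two dual graphs are cyclically equivalent. By Whitney's theorem, $3$-connectivity forces the graphs to be isomorphic. A stable curve with rational components and trivalent dual graph has no moduli.
\end{proof}

\section{Formality of fine compactified Jacobians}\label{s6}

\begin{thm}\label{formal}
The variety $\JX$ is formal if and only if the dual graph of $X$ is a cactus.
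\end{thm}

\begin{proof}
Suppose that $\Gamma$ is a cactus. By Theorem \ref{homeo}, $\JX$ is homotopy equivalent to a product of wedges of spheres, which is formal.

Conversely, assume that $\JX$ is formal and that $\Gamma$ has a block $\beta$ with first Betti number at least two. From now on $E$, $h$, $M$ and $W$ refer to $\beta$, and we extend scalars to $\C$. Let $Q=\bigoplus_{i=0}^{h-1}Q^i$ be the cokernel of \eqref{wt1} for $\beta$, graded by exterior degree.

\smallskip
\noindent\un{Claim:} if $\xi\in M$ lies on none of the lines $\C\xi_e$, then multiplication by $\xi$ is exact on $Q$.

Let $\mathcal B$ be a commutative differential graded algebra and $\xi$ a cocycle of degree one. The $t$-adic filtration on $(\mathcal B((t)),\,d+t\xi)$ gives a spectral sequence with $E_1=H^*(\mathcal B)((t))$ and $d_1=t\xi$. From $E_1$ on, it is preserved by quasi-isomorphisms. It depends only on the class of $\xi$, because multiplication by $\exp(t\phi)$ intertwines the differentials attached to $\xi+d\phi$ and to $\xi$. So, if $\mathcal B$ is formal, the spectral sequence degenerates at $E_2$.

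Apply this to the model of Theorem \ref{model}, which is the tensor product of $B(\beta)$ with a connected algebra. Let $\mathcal C$ be the complex \eqref{wt1} for $\beta$. It is a direct summand of the model as a differential graded $\Ext M$-module. Hence the spectral sequence of $\mathcal C((t))$ also degenerates at $E_2$. It converges, because $\mathcal C$ is finite-dimensional.

Multiplication by $\xi$ is exact on $\Ext M$ and on each $\Ext(M/\xi_e)$. So $(\mathcal C((t)),\,d+t\xi)$ is an extension of two acyclic complexes, and is acyclic. Therefore $E_2=0$, which means that $\xi$ is exact on $H^*(\mathcal C)$. As a $\Ext M$-module, $H^*(\mathcal C)$ is the direct sum of the kernel of \eqref{wt1} and of $Q$. The claim follows.

\smallskip
Choose a hyperplane $V\subset M$ containing none of the $\xi_e$. By the claim and Fact \ref{aah}, $Q$ is free over $\Ext V$. Since $\dim V=h-1$ and $Q$ is concentrated in degrees $0,\dots,h-1$, all its free generators have degree $0$. Thus
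\begin{equation}\label{dimQ}
\dim Q^{h-1}=\dim Q^0=|E|-h .
\end{equation}

On the other hand, a volume form identifies $\Ext^{h-1}M$ with $W$, and it identifies the projection to the line $\Ext^{h-1}(M/\xi_e)$ with $\xi_e$. In exterior degree $h-1$, the map \eqref{wt1} is therefore the map $W\otimes W\to\C^E$ with coordinates $\xi_e\otimes\xi_e$. So
\[
\dim Q^{h-1}=|E|-\dim\langle\xi_e\otimes\xi_e : e\in E\rangle .
\]
Choose a basis of $M$ among the $\xi_e$. The matroid of a block is connected and $h\geq2$, so some $\xi_e$ has at least two nonzero coordinates in this basis. Its tensor square is not a combination of the squares of the basis vectors. Hence $\dim Q^{h-1}\leq|E|-h-1$, contradicting \eqref{dimQ}.
\end{proof}

\begin{cor}\label{hitchin}
Consider the moduli space of stable Higgs bundles of rank $n$ and degree prime to $n$ on a smooth curve of genus $g\geq2$. The Hitchin fiber over a nodal spectral curve $X$ is formal if and only if $X$ is irreducible or $n=g=2$.
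\end{cor}

\begin{proof}
The fiber is a fine compactified Jacobian of $X$ (see the appendix of \cite{MRV2}). If $X$ is irreducible, every edge of $\Gamma$ is a loop, so $\Gamma$ is a cactus. Two distinct components of degrees $n_i$ and $n_j$ over the base curve meet in $n_in_j(2g-2)$ nodes. So a reducible $X$ has a cactus as dual graph exactly when it has two components meeting in two points, that is, when $n=g=2$.
\end{proof}

\begin{thebibliography}{BMSY}

\bibitem[AP]{AP} A. Abreu, M. Pacini, \emph{A Torelli theorem for graphs via quasistable divisors}, preprint (2023).

\bibitem[AAH]{AAH} A. Aramova, L. Avramov, J. Herzog, \emph{Resolutions of monomial ideals and cohomology over exterior algebras}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[BMSY]{BMSY} Y. Bae, D. Maulik, J. Shen, Q. Yin, \emph{The intrinsic cohomology ring of the universal compactified Jacobian over the moduli space of stable curves}, preprint (2025).

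\bibitem[BP]{BP} V. Buchstaber, T. Panov, \emph{Toric Topology}, Amer. Math. Soc., 2015.

\bibitem[CV1]{CV1} L. Caporaso, F. Viviani, \emph{Torelli theorem for graphs and tropical curves}, Duke Math. J. 153 (2010).

\bibitem[CV2]{CV2} L. Caporaso, F. Viviani, \emph{Torelli theorem for stable curves}, J. Eur. Math. Soc. 13 (2011).

\bibitem[CE]{CE} W. Cunningham, J. Edmonds, \emph{A combinatorial decomposition theory}, Canad. J. Math. 32 (1980).

\bibitem[DMS]{DMS} Z. Dancso, M. McBreen, V. Shende, \emph{Deletion-contraction triangles for Hausel--Proudfoot varieties}, J. Eur. Math. Soc. 26 (2024).

\bibitem[DPS]{DPS} S. Das, A. J. Parameswaran, S. Sarkar, \emph{An equisingular specialisation of the compactified Jacobian and its applications}, arXiv:2107.12259.

\bibitem[DJ]{DJ} M. Davis, T. Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991).

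\bibitem[DPSu]{DPSu} A. Dimca, S. Papadima, A. Suciu, \emph{Topology and geometry of cohomology jump loci}, Duke Math. J. 148 (2009).

\bibitem[DK]{DK} I. Dolgachev, M. Kapranov, \emph{Arrangements of hyperplanes and vector bundles on $\PP^n$}, Duke Math. J. 71 (1993).

\bibitem[Est]{Est} E. Esteves, \emph{Compactifying the relative Jacobian over families of reduced curves}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[FOT]{FOT} Y. F\'elix, J. Oprea, D. Tanr\'e, \emph{Algebraic Models in Geometry}, Oxford Univ. Press, 2008.

\bibitem[MRV1]{MRV1} M. Melo, A. Rapagnetta, F. Viviani, \emph{Fine compactified Jacobians of reduced curves}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[MRV2]{MRV2} M. Melo, A. Rapagnetta, F. Viviani, \emph{Fourier--Mukai and autoduality for compactified Jacobians. I}, J. Reine Angew. Math. 755 (2019).

\bibitem[MV]{MV} M. Melo, F. Viviani, \emph{Fine compactified Jacobians}, Math. Nachr. 285 (2012).

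\bibitem[MSV]{MSV} L. Migliorini, V. Shende, F. Viviani, \emph{A support theorem for Hilbert schemes of planar curves, II}, Compos. Math. 157 (2021).

\bibitem[OY]{OY} A. Oblomkov, Z. Yun, \emph{The cohomology ring of certain compactified Jacobians}, arXiv:1710.05391.

\bibitem[OS]{OS} T. Oda, C. S. Seshadri, \emph{Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. 253 (1979).

\bibitem[Sun]{Sun} E. Sundbo, \emph{Balloon animal maps with applications to the cohomology of hypertoric Hitchin systems}, arXiv:2509.12368.

\end{thebibliography}

\end{document}
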